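# Instability of laterally sheared currents with a free surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that an ideal fluid flowing along an open channel, with a velocity depending only on the distance to the banks, is spectrally unstable unless that velocity is constant. This holds for every depth and every Froude number, with or without inflection points. The unstable modes are short gravity waves which are trapped by the current and tunnel to a vertical critical layer. For non-affine profiles we also compute the exponent of their growth rate. The proof combines an exact reduction to a scalar equation, two-sided tunnelling estimates, and a spectral analysis of the trapped waves.

## 1. Introduction

The velocity of a river or of a tidal stream varies from one side to the other. The stability of such a current is usually discussed in one of two approximations, the rigid lid and the shallow water equations. Both predict that a slow current without inflection point is stable. In this paper we decide the question for the three-dimensional Euler equations with a free surface, and we find that no sheared profile is stable.

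### 1.1. Physical background

A short gravity wave of wavenumber $k$ travels at speed $\sqrt{g/k}$ relative to the water. However weak the current $U(y)$ may be, sufficiently short waves are therefore slower than its variations. This has two consequences.

- A wave with phase speed $c$ along the channel can only propagate where $|U-c|>\sqrt{g/k}$. It is thus **trapped** in a strip parallel to the banks.
- Just outside that strip there is a **critical layer**, that is, a vertical plane where $U=c$. There the wave can exchange momentum with the current, in a direction fixed by the sign of $U''$.

The waves on the two sides of a critical layer carry momenta of opposite signs. One expects one family to be damped and the other to be amplified.

### 1.2. The model

We consider an incompressible inviscid fluid of unit density, under gravity $g$ and without surface tension. The channel has vertical walls $y=0$, $y=L$ and a flat bottom $z=-h$. For any smooth $U$, the velocity $(U(y),0,0)$ with the flat surface $z=0$ is a steady solution.

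We look for solutions of the linearized equations proportional to $e^{ik(x-ct)}$, with $k>0$, and we set
$$\sigma:=U-c,\qquad \lambda:=k^2/g,\qquad \Omega:=(0,L)\times(-h,0).$$
The velocity $v$, the pressure $P$ and the elevation $\eta$ satisfy
$$
\begin{gathered}
ik\sigma v+(U'v_2,0,0)+(ikP,\partial_yP,\partial_zP)=0,\qquad ikv_1+\partial_yv_2+\partial_zv_3=0\quad\text{in }\Omega,\\
P=g\eta,\qquad v_3=ik\sigma\eta\quad\text{on }z=0,
\end{gathered}\tag{1.1}
$$
and the normal velocity vanishes on the walls and on the bottom. An **unstable mode** is a nonzero solution with $v\in L^2(\Omega)$, $P\in H^1(\Omega)$ and $\operatorname{Im}c>0$.

When $\operatorname{Im}c>0$, the first equation gives $v$ in terms of $P$. The divergence of $v$ then equals $-\frac{\sigma}{ik}\big(\operatorname{div}(\sigma^{-2}\nabla P)-k^2\sigma^{-2}P\big)$, where $\nabla=(\partial_y,\partial_z)$. Hence (1.1) is equivalent to
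$$
\iint_\Omega\sigma^{-2}(\nabla P\cdot\nabla Q+k^2PQ)=\lambda\int_0^LP(y,0)Q(y,0)\,dy\qquad\text{for all }Q\in H^1(\Omega).\tag{1.2}
$$

### 1.3. Orders of magnitude

Let $\alpha=|U'|$ be the shear at a critical layer. The layer lies in the middle of a **barrier** of half-width about $\sqrt{g/k}/\alpha$, where the wave decays at the rate $(k^2-\lambda^2\sigma^4)^{1/2}$. Integrating this rate, one expects the amplitude reaching the layer to be about
$$\exp\Big(-c_G\frac{\sqrt{gk}}{\alpha}\Big),\qquad c_G:=\int_0^1\sqrt{1-s^4}\,ds=0.874\ldots$$
The growth rate should be the square of this quantity. No expansion in powers of $1/k$ can detect it. Moreover several layers, some amplifying and some damping, may correspond to the same speed, so their effects have to be compared on the exponential scale.

## 2. Main results and strategy of the proofs

Throughout the paper $g,h,L>0$ are arbitrary and $U\in C^\infty([0,L])$ is real.

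A number $c$ in the range of $U$ is a **regular speed** if it is not a critical value of $U$ and differs from $U(0)$ and $U(L)$. The solutions $y_j(c)$ of $U(y)=c$ are then finitely many and depend smoothly on $c$. We call them the **layers**. An open interval of regular speeds is **good** if

- each of the functions $U''(y_j(c))$ and $|U'(y_i(c))|-|U'(y_j(c))|$ vanishes on it either identically or nowhere;
- at least one of the functions $U''(y_j(c))$ does not vanish.

Every non-affine $U$ has good intervals. Indeed $U'U''\neq0$ on some interval, whose image contains an interval of regular speeds by Sard's theorem, and it suffices to shrink the latter finitely many times. On a good interval we define
$$S(c):=\frac{c_G\sqrt g}{\max\{|U'(y)|\;:\;U(y)=c,\ U''(y)\neq0\}}.$$

### 2.1. Statement of the main results

**Theorem 1 (The stability criterion).** *System (1.1) has an unstable mode if and only if $U$ is not constant.*

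If $U$ is constant, the choice $Q=\bar P$ in (1.2) shows that $\sigma$ is real unless $P=0$. The converse follows from the next two statements.

**Theorem 2 (The non-affine case).** *Let $J_0$ be a compact subinterval of a good interval. There are a constant $C$ and a set $\mathcal K\subset(0,\infty)$ of finite measure with the following property. For every $\varepsilon>0$, every sufficiently large $k\notin\mathcal K$ and every $c_\sharp\in J_0$, there is an unstable mode of wavenumber $k$ whose speed satisfies*
$$|c-c_\sharp|\le \frac Ck,\qquad e^{-(2S(c_\sharp)+\varepsilon)\sqrt k}\le\operatorname{Im}c\le e^{-(2S(c_\sharp)-\varepsilon)\sqrt k}.$$

**Theorem 3 (The Couette flow).** *Let $U$ be affine and not constant. There is an unbounded open set of wavenumbers $k$ for which there is an unstable mode with $\operatorname{Re}c=U(L/2)$.*

**Remark 2.1.** In Theorem 2 the number of distinct unstable speeds grows at least linearly in $k\notin\mathcal K$. Also $\sum_n n^{-1}|\mathcal K\cap[na,nb]|<\infty$ for $0<a<b$. By the Borel–Cantelli lemma, a non-affine current therefore has infinitely many unstable modes of a given period in $x$, for almost every period.

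**Remark 2.2.** These results concern the linearized, inviscid equations. We make no claim about the nonlinear evolution. The growth rates are very small when the shear is weak, and viscosity or capillarity may well suppress them.

### 2.2. Some related studies

Under a rigid lid, Rayleigh's criterion excludes unstable modes when $U''$ has one sign. For the shallow water equations, the criteria of Blumen [3] and Ripa [18] give the same conclusion if in addition $\max U-\min U<\sqrt{gh}$. Theorem 1 shows that neither statement carries over to (1.1).

The closest earlier works concern *supercritical* shallow water flows, and rely on numerical and asymptotic methods. Satomura [19] found that the Couette flow in a channel is unstable when its Froude number exceeds 2. Hayashi and Young [7] explained such instabilities by a resonance between waves of opposite energies (see also [5]). Amplification by a critical layer was studied by Balmforth [2] and by Riedinger and Gilbert [17]. Exponentially weak instabilities of a rotating stratified Couette flow were computed in [22]. The two physical mechanisms used below are those of these papers. What we prove is that, in the full equations, one of them operates for every non-constant profile and without any threshold.

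The eigenvalue problem (1.2) is classical [12, 15], and waves trapped by jets are described asymptotically in [15, 20]. To our knowledge, no characterization of the stable profiles was available. The rigorous theory with a free surface has dealt with two-dimensional flows $U(z)$ sheared in the *vertical* direction: see Hur and Lin [10], Liu and Zeng [11], and the earlier computations in [14]. In that setting Miles' critical layer mechanism [13] was justified in [4]. There each wavenumber leads to an ordinary differential equation with two surface waves. Here it leads to a non-separable problem in two variables, with infinitely many surface waves.

As for the methods, we eliminate unknowns after a Fourier transform along the current, which gives a scalar equation depending nonlinearly on the frequency. This is done for rotating shallow water in [6]. Our upper bounds are of Agmon type [1], and the comparison with decoupled wells follows Helffer and Sjöstrand [8]. Lower bounds in forbidden regions were obtained by Carleman estimates in [21] for Schrödinger operators.

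### 2.3. Organization of the paper

Section 3 reduces (1.2) to an equation $T(c)u=0$ on the surface, which remains meaningful for real $c$. The imaginary part of $T(c)$ is then an explicit sum over the layers.

Section 4 bounds each term of that sum from above. Section 5 proves the matching lower bound, which is the main estimate of the paper.

Section 6 constructs waves trapped on the amplified side of the dominant layer. It also shows that, for most $k$, they do not resonate with any wave of the opposite momentum.

Section 7 reduces the problem to a matrix of bounded size and proves Theorem 2, using a perturbation lemma proved in Appendix A. Section 8 proves Theorem 3 by a spectral flow argument.

## 3. Reduction to a scalar equation

We fix a compact interval $J$ of regular speeds, and take $\operatorname{Re}c\in J$, $0\le\operatorname{Im}c\le1/2$. Constants are uniform in $c$, and $k$ is large. We write $\|\cdot\|$ for $L^2$ norms, $(f,\tilde f)=\int f\tilde f$, and $\langle\cdot,\cdot\rangle$ for the Hermitian product. We also set $\|\phi\|_\kappa^2=\|\phi'\|^2+\kappa^2\|\phi\|^2$.

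For real $c$ the layers cut $(0,L)$ into intervals, which we call **cells**. The letter $\Sigma$ denotes either $(0,L)$ or, for real $c$, any interval whose ends are walls or layers.

### 3.1. The Rayleigh operator

Choose a smooth function $b$ equal to $U''/U'$ near $U^{-1}(J)$. For $\operatorname{Im}c>0$ we have $U''/\sigma=\omega'$, where
$$\omega:=b\log\sigma+\int_0^y\Big(\frac{U''-bU'}{\sigma}-b'\log\sigma\Big),\qquad\arg\sigma\in[-\pi,0].$$
The function $\omega$ has at most logarithmic singularities, and it depends continuously on $c$ in $L^2$ up to the real axis. For real $c$,
$$\sigma\omega'=U'',\qquad\operatorname{Im}\omega'=\pi\sum_j\frac{U''(y_j)}{|U'(y_j)|}\,\delta_{y_j}.\tag{3.1}$$

Consider on $H^1(\Sigma)$ the symmetric bilinear form
$$B(\phi,\psi):=\int_\Sigma\phi'\psi'+\kappa^2\phi\psi-\omega(\phi\psi)'.$$
Since $\|\phi\|_\infty\le C\kappa^{-1/2}\|\phi\|_\kappa$, we have
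$$\Big|\int_\Sigma\omega(\phi\psi)'\Big|\le C\kappa^{-1/2}\|\phi\|_\kappa\|\psi\|_\kappa.\tag{3.2}$$
So for $\kappa$ large and $f\in L^2(\Sigma)$ there is a unique $\phi\in H_0^1(\Sigma)$ such that
$$B(\phi,\psi)=\int_\Sigma f\,(U'\psi-\sigma\psi')\qquad\text{for all }\psi\in H_0^1(\Sigma).\tag{3.3}$$
We define
$$\xi:=\phi'+\sigma f,\qquad G_\kappa^\Sigma f:=p:=\kappa^{-2}(\sigma\xi-U'\phi),\qquad \mathcal L_\kappa q:=-(\sigma^{-2}q')'+\kappa^2\sigma^{-2}q.$$
The superscript is dropped when $\Sigma=(0,L)$.

**Lemma 3.1.** *The following properties hold for $\kappa\ge k$.*

*(a) One has $\|\phi\|_\kappa+\|\xi\|+\kappa^2\|p\|+\kappa\|p'\|\le C\|f\|$ and $p'=\sigma\phi$, and $\mathcal L_\kappa p=f$ where $\sigma\ne0$. Conversely, if $q\in H^2(\Sigma)$ vanishes near the zeros of $\sigma$ and $q'=0$ at the walls, then $G^\Sigma_\kappa\mathcal L_\kappa q=q$.*

*(b) The operator $G_\kappa^\Sigma$ is symmetric for $(\cdot,\cdot)$, and it is real if $\Sigma$ is a cell. For real $c$,*
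$$\operatorname{Im}\langle G_\kappa f,f\rangle=\frac{\pi}{\kappa^2}\sum_j\frac{U''(y_j)}{|U'(y_j)|}\,|\phi(y_j)|^2.$$

*(c) The operator $G_\kappa$ is holomorphic in $\operatorname{Im}c>0$ and continuous up to the real axis. For $|c-c'|$ small,*
$$\|G_\kappa(c)-G_\kappa(c')\|\le C\kappa^{-2}k^2\big(|c-c'|+e^{-k}\big).$$

*Proof.* (a) Equation (3.3) reads $\xi'=(\kappa^2+\omega')\phi-U'f$. With $\sigma\omega'=U''$ this gives $p'=\sigma\phi$, and then $\mathcal L_\kappa p=(\xi-\phi')/\sigma=f$. The bounds follow from (3.2).

For the converse, put $f=\mathcal L_\kappa q$, $\phi=q'/\sigma$ and $\xi=\phi'+\sigma f$. Then $\sigma\xi-U'\phi=\kappa^2q$, and differentiating this identity gives (3.3).

(b) Since $\kappa^2p=\sigma^2f+\sigma\phi'-U'\phi$, equation (3.3) yields
$$\kappa^2(G_\kappa^\Sigma f,\tilde f)=\int\sigma^2f\tilde f-B(\phi,\tilde\phi).\tag{3.4}$$
For real $c$ it also yields $\kappa^2\langle G_\kappa f,f\rangle=\int\sigma^2|f|^2-\overline{B(\phi,\bar\phi)}$. We conclude by (3.1), noting that $\operatorname{Im}\omega$ is constant on a cell.

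(c) Holomorphy and continuity are inherited from $\omega$. For $\operatorname{Im}c>0$, differentiation of (3.4) gives
$$\kappa^2(\partial_cG_\kappa f,\tilde f)=-2\int\sigma f\tilde f-\int(f\tilde\phi'+\tilde f\phi')+\int U''\sigma^{-2}\phi\tilde\phi.$$
Take $f,\tilde f$ of norm 1, and let $\ell=|\log\operatorname{Im}c|$, so that $\|1/\sigma\|_{L^1}\le C\ell$. Up to a bounded term, the last integral equals $\int\sigma^{-1}(b\phi\tilde\phi)'$.

We have $\|\phi\|_\infty\le C\kappa^{-1/2}$. Integrating the equation for $\xi'$ over intervals of length $1/\kappa$ gives $\|\xi\|_\infty\le C\ell\kappa^{1/2}$. Substituting $\phi'=\xi-\sigma f$, we obtain $\|\partial_cG_\kappa\|\le C\kappa^{-2}\ell^2$.

Let $\delta=|c-c'|$. Integration along the broken line through $c$, $c+i\delta$, $c'+i\delta$, $c'$ gives the bound $C\kappa^{-2}\delta\log^2\delta$, which implies the claim. $\square$

### 3.2. The equation on the surface

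Let $\kappa_m^2=k^2+(m\pi/h)^2$ for $m\ge0$, and let $w_0=1/h$, $w_m=2/h$ for $m\ge1$. Recall that
$$\sum_{m\ge0}\frac{w_m}{\kappa_m^2-\vartheta}=\frac{\coth\big(h\sqrt{k^2-\vartheta}\big)}{\sqrt{k^2-\vartheta}}\qquad(\vartheta<k^2).\tag{3.5}$$
We define
$$N^\Sigma(c):=\lambda\sum_{m\ge0}w_mG^\Sigma_{\kappa_m},\qquad T^\Sigma(c):=1-N^\Sigma(c).$$
By Lemma 3.1(a), $G_\kappa^\Sigma$ has norm $O(\kappa^{-3/2})$ from $L^2$ to $H^{1/2}$. Hence $N^\Sigma$ is compact, and its $n$-th singular value is at most $Ck^2n^{-1/2}$.

Given $u$, we write $\phi_m,\xi_m,p_m$ for the functions of Section 3.1 with $f=u$ and $\kappa=\kappa_m$. For $\Sigma=(0,L)$ we set
$$P(y,z):=\lambda\sum_mw_mp_m(y)\cos(m\pi z/h).$$
Then $P\in H^1(\Omega)$ and $P(\cdot,0)=Nu$. Since $\mathcal L_{\kappa_m}p_m=u$ and $p_m'=0$ at the walls,
$$\iint_\Omega\sigma^{-2}(\nabla P\cdot\nabla Q+k^2PQ)=\lambda\int_0^Lu\,Q(y,0)\,dy\tag{3.6}$$
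for all $Q\in H^1(\Omega)$ vanishing near the zeros of $\sigma$. Comparison with (1.2) gives the following.

**Proposition 3.2.** *If $\operatorname{Im}c>0$ and $T(c)$ has a nontrivial kernel, then there is an unstable mode with speed $c$.*

For real $c$, we denote by $T^\flat$ the direct sum of the $T^\Sigma$ over all cells. This operator is real and self-adjoint. It describes the channel with a rigid wall inserted along each layer.

## 4. Study of the barriers

### 4.1. Notation

From now on we work along a sequence $k\to\infty$, on which all objects may depend. We write

- $A\lesssim B$ if for every $\varepsilon>0$ one has $A\le e^{\varepsilon\sqrt k}B$ for large $k$;
- $A\ll B$ if for some $\delta>0$ one has $A\le e^{-\delta\sqrt k}B$ for large $k$.

These relations are understood to be uniform in any free parameter, such as $m$. Powers of $k$ do not affect them. If $A\gtrsim B$ fails, then $A\ll B$ along a subsequence.

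In Sections 4 and 5, $c=c(k)\in J$ is real and converges. We let $S_j$ be the limit of $c_G\sqrt g/|U'(y_j)|$, and we set
$$a(y):=\lambda\sigma^2,\qquad F_\varepsilon:=\{a\le(1-\varepsilon)k\},\qquad d:=\frac1{\sqrt k\,\log k}.$$
The set $F_\varepsilon$ consists of one interval of length $O(k^{-1/2})$ around each layer. The local size of $u$ is measured by
$$\mathcal E(y)^2:=|u(y)|^2+\sum_m\big(|\phi_m(y)|^2+\kappa_m^{-2}|\xi_m(y)|^2\big).$$

### 4.2. Weighted estimates

A real Lipschitz function $\theta$ is called **$\varepsilon$-admissible** if $|\theta'|\le(1-\varepsilon)k$ everywhere and $|\theta'|\le(1-\varepsilon)\sqrt{k^2-a^2}$ on $F_\varepsilon$.

**Lemma 4.1.** *If $\theta$ is $\varepsilon$-admissible, $k\ge k(\varepsilon)$ and $u\in L^2(\Sigma)$, then*
$$\|e^\theta\mathcal E\|+\sup_m\big(\kappa_m^{1/2}\|e^\theta\phi_m\|_\infty+\kappa_m^2\|e^\theta p_m\|\big)\le C_\varepsilon\|e^\theta u\|,\tag{4.1}$$
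$$\|e^\theta u\|\le C_\varepsilon\big(\|e^\theta T^\Sigma u\|+\sqrt k\,\|e^\theta u\|_{L^2(\Sigma\setminus F_\varepsilon)}\big).\tag{4.2}$$

*Proof.* We drop the index $m$ and take $\psi=e^{2\theta}\bar\phi$ in (3.3). The real part of $\int\phi'\psi'+\kappa^2\phi\psi$ is
$$\|(e^\theta\phi)'\|^2+\int(\kappa^2-\theta'^2)|e^\theta\phi|^2\ge\varepsilon\|e^\theta\phi\|_\kappa^2.$$
By (3.2) we get
$$\|e^\theta\phi\|_\kappa+\|e^\theta\xi\|\le C_\varepsilon\big(\|e^\theta\sigma u\|+\kappa^{-1}\|e^\theta u\|\big),\tag{4.3}$$
and (4.1) follows.

In the same identity we now substitute $\phi'=\xi-\sigma u$, and we subtract its real part from $\kappa^2\operatorname{Re}\int e^{2\theta}p\bar u$. The terms containing $U'$ cancel, and we find
$$\kappa^2\operatorname{Re}\int e^{2\theta}p\bar u=\int e^{2\theta}\Big(2\operatorname{Re}(\sigma\xi\bar u)-|\xi|^2-2\theta'\operatorname{Re}(\xi\bar\phi)-\kappa^2|\phi|^2\Big)+\operatorname{Re}\int\omega\,(|e^\theta\phi|^2)'.$$
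The maximum of the bracket over $\phi$ and $\xi$ is $\kappa^2\sigma^2|u|^2/(\kappa^2-\theta'^2)$. By (3.2) and (4.3), the last term is at most $C_\varepsilon\kappa^{-1/2}\int e^{2\theta}(\sigma^2+\kappa^{-2})|u|^2$. Summing over $m$ by means of (3.5), we obtain
$$\operatorname{Re}\langle e^{2\theta}N^\Sigma u,u\rangle\le\int e^{2\theta}|u|^2\Big(\frac{(1+o(1))\,a}{\sqrt{k^2-\theta'^2}}+o(1)\Big).$$
On $F_\varepsilon$ we have $k^2-\theta'^2\ge a^2+\varepsilon(k^2-a^2)\ge(1+\varepsilon^2)a^2$, so the bracket stays below a constant less than 1. Elsewhere it is at most $C_\varepsilon k$. This proves (4.2). $\square$

Let $\theta_\varepsilon$ be $(1-\varepsilon)$ times the distance to the complement of $F_\varepsilon$, in the metric $\sqrt{k^2-a^2}\,|dy|$. This weight is $\varepsilon$-admissible and vanishes outside $F_\varepsilon$. It is at least $\sqrt k/C_\varepsilon$ on $F_{2\varepsilon}$. Taylor's formula for $\sigma$ shows that, on the component of $F_\varepsilon$ containing $y_j$,
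$$\theta_\varepsilon\le(S_j+o(1))\sqrt k,\qquad\text{and}\qquad\theta_\varepsilon(y)\ge(S_j-C\varepsilon)\sqrt k\quad\text{if }|y-y_j|\le4d.\tag{4.4}$$

### 4.3. Comparison with the decoupled operator

Let $u\in L^2(0,L)$, and let $\phi_m^\Sigma$ be the solution of (3.3) on $\Sigma$ with source $u|_\Sigma$. Then $B(\phi_m-\phi_m^\Sigma,\psi)=0$ for $\psi\in H^1_0(\Sigma)$. Lifting the boundary values and using (3.2), we get on $\Sigma$
$$\|\phi_m-\phi_m^\Sigma\|_{\kappa_m}\le C\kappa_m^{1/2}\max_{\partial\Sigma}|\phi_m|,\qquad \|Tu-T^\Sigma u\|_{L^2(\Sigma)}\le Ck^2\sum_m\kappa_m^{-3/2}\max_{\partial\Sigma}|\phi_m|.\tag{4.5}$$

We say that $u$ is **confined** if $\|u\|\lesssim1$ and $\|u\|_{L^2(F_\varepsilon)}\ll1$ for each $\varepsilon>0$.

**Lemma 4.2.** *If $\|u\|\lesssim1$, and $\|Tu\|\ll1$ or $\|T^\flat u\|\ll1$, then $u$ is confined.*

*If $u$ is confined, then for each $\varepsilon$ and each choice of $\Sigma$ the quantities $\|\mathcal E\|_{L^2(F_\varepsilon)}$, $\kappa_m^{1/2}\|\phi_m\|_{L^\infty(F_\varepsilon)}$ and $\|p_m\|_{L^2(F_\varepsilon)}$ are $\ll1$. Moreover*
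$$\|(T-T^\flat)u\|+\|(T^*-T^\flat)u\|\ll1.$$

*Proof.* Use the weight $\min(\theta_{\varepsilon/2},\delta\sqrt k)$, with $\delta$ small, in (4.2) for the first assertion and in (4.1) for the second. The last one follows from (4.5) and from $T^*u=\overline{T\bar u}$. $\square$

## 5. Study of the tunnelling

In this section we prove two propositions. The first bounds the number of approximate solutions. The second says that a wave present on only one side of a layer does reach that layer.

**Proposition 5.1.** *There are two linear forms on $L^2(0,L)$ for each cell such that, if they all vanish on $u$, and $\|u\|\lesssim1$ and $\|Tu\|\ll1$, then $\|u\|\ll1$.*

**Proposition 5.2.** *Let $I$ and $I'$ be the two cells adjacent to a layer $y_1$. Assume that*
$$\|u\|\lesssim1,\qquad\|Tu\|\ll e^{-S_1\sqrt k},\qquad\|u\|_{L^2(I)}\gtrsim1,\qquad\|u\|_{L^2(I')}\ll1.$$
*Then $\sup_m\kappa_m^{-1}|\phi_m(y_1)|\gtrsim e^{-S_1\sqrt k}$.*

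In both cases $u$ is confined. We write $r:=Tu$, so that $u=P(\cdot,0)+r$.

### 5.1. Propagation inside a cell

Let $s(y)$ be the distance from $y$ to the layers. We work in the region $s\ge d$ of a cell. There $a$ is comparable to $k^2s^2$, so that $a\ge k/(C\log^2k)$, and $|\sigma'/\sigma|\le C/s$. Primes denote derivatives in $y$, and in this paragraph norms and products are taken in $L^2(-h,0)$.

**The vertical problem.** Consider the form
$$\mathfrak a(v):=\|\partial_zv\|^2+k^2\|v\|^2-a|v(0)|^2.$$
Its lowest eigenvalue is $V:=k^2-K^2$, where $K\tanh(Kh)=a$. The normalized eigenfunction $\Phi$ is proportional to $\cosh K(z+h)$. From these formulas,
$$a\le K\le2a,\qquad |K'|\le CK/s,\qquad\|\Phi'\|\le C/s.$$
Since $\mathfrak a(v)\ge k^2\|v\|^2$ on the hyperplane $v(0)=0$, the second eigenvalue is at least $k^2$. So for $v\perp\Phi$ we have $\mathfrak a(v)\ge k^2\|v\|^2$. The trace inequality then gives $|v(0)|^2\le k^C\mathfrak a(v)$.

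We decompose
$$P=A_0\Phi+R_0,\qquad P'=A_1\Phi+R_1,\qquad R_0,R_1\perp\Phi,$$
and we set
$$Z:=\operatorname{Re}\langle R_1,R_0\rangle,\qquad H:=\|R_1\|^2+\mathfrak a(R_0)\ge2k|Z|.$$
Test (3.6) against $\chi(y)\Phi$ and $\chi(y)\bar P$, for cut-off functions $\chi$. This shows that $A_0,A_1,Z$ are absolutely continuous, that $A_1=Z=0$ at a wall, and that
$$
\begin{aligned}
A_0'&=A_1+\langle R_0,\Phi'\rangle,\\
A_1'&=VA_0+2\tfrac{\sigma'}{\sigma}A_1+\langle R_1,\Phi'\rangle-ar\,\Phi|_{z=0},\\
Z'&=H+2\tfrac{\sigma'}{\sigma}Z-\operatorname{Re}\big(\bar A_0\langle R_1,\Phi'\rangle+\bar A_1\langle R_0,\Phi'\rangle+ar\,\bar R_0|_{z=0}\big).
\end{aligned}\tag{5.1}
$$

**A Lyapunov function.** Define
$$\nu:=(V^2+k^{10/3})^{1/4},\qquad Y:=|A_1|^2+\nu^2|A_0|^2,\qquad\Lambda:=Y-\nu Z,\qquad\rho:=\frac{k^2+K^2}{s\nu^2}.$$
The functions $1/s$, $|\nu'|/\nu$ and $k^{5/2}/\nu^2$ are all bounded by $C\rho$.

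Where $k/2\le K\le2k$, both $|V'|$ and $\rho\nu^2$ are comparable to $k^{5/2}$. Elsewhere $\rho\le C/s$. Therefore
$$\rho\le Ck^{5/6},\qquad\int\rho\,dy\le C\log k.$$

We also have $(V+\nu^2)/\nu\le2\sqrt{V_+}+k^{5/2}/\nu^2$. Hence (5.1) gives
$$\Lambda'\le(2\sqrt{V_+}+C_1\rho)Y-\nu H+C\rho\nu|Z|+\frac Cs\Big(1+\frac\nu k\Big)\sqrt{YH}+k^C|r|\sqrt{Y+H}.$$

Let $\beta:=\sqrt{V_+}+C_1\rho+k^{1/4}$ and $\delta_k:=(\log k)^{-5}$. Since $K\ge k/(C\log^2k)$, we have $2\beta+C\rho\le2k(1-2\delta_k)$, and therefore
$$-\nu H+(2\beta+C\rho)\nu|Z|\le-2\delta_k\nu H.$$
Since $k^{5/6}\le\nu\le C(k+k^2s^2)$, we have $(1+\nu/k)^2/(s^2\nu)\le Ck^{1/6}\log^2k$. The term in $\sqrt{YH}$ is thus at most $\delta_k\nu H+k^{1/4}Y$. We conclude that
$$\Lambda'-2\beta\Lambda\le-(Y+H)+k^C|r|^2.$$
For $y_a<y_b$ and $\Theta(y):=\int_{y_a}^y\beta$, integration gives
$$\int_{y_a}^{y_b}e^{-2\Theta}(Y+H)\,dy\le\Lambda(y_a)-e^{-2\Theta(y_b)}\Lambda(y_b)+k^C\int|r|^2\,dy.\tag{5.2}$$

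We shall use this together with the bounds
$$|P(y,0)|^2\le k^C(Y+H),\qquad|\Lambda|\le k^C\mathcal E^2,\qquad V\le k^2-a^2,\qquad\int(\beta-\sqrt{V_+})\,dy\le Ck^{1/4}.$$

If the cell ends on the right at a wall, we take $y_b$ on that wall, where $\Lambda(y_b)\ge0$. If it ends at a layer, Lemma 4.2 allows us to take $y_b$ at a distance between $d$ and $2d$ from that layer, with $|\Lambda(y_b)|\ll1$.

### 5.2. Proof of Proposition 5.1

The two linear forms are the values of $A_0$ and $A_1$ at the midpoint $y_a$ of the cell. If they vanish, then $\Lambda(y_a)=-\nu Z(y_a)$.

Apply (5.2) to the right of $y_a$, and its mirror image to the left. Since $Z$ changes sign under reflection, the contributions of $y_a$ cancel in the sum. We obtain $\int e^{-2|\Theta|}|P(y,0)|^2\,dy\ll1$.

Outside $F_\varepsilon$ we have $|\Theta|\le C\varepsilon\sqrt k$. For $\varepsilon$ small enough, the norm of $u$ outside $F_\varepsilon$ is therefore $\ll1$. The same holds on $F_\varepsilon$ because $u$ is confined. $\square$

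### 5.3. Proof of Proposition 5.2

After a reflection and a translation we may assume that $y_1=0$ and that $I$ lies to its right. We write $\epsilon_k:=e^{-S_1\sqrt k}$.

Let $\theta^1_\varepsilon$ be equal to $\theta_\varepsilon$ on the component of $F_\varepsilon$ containing 0, and to zero elsewhere. By (4.2) and (4.4), $\|e^{\theta_\varepsilon^1}u\|\lesssim1$. Since $\varepsilon$ is arbitrary, (4.1) gives
$$\kappa_m^{1/2}|\phi_m(0)|+\|\mathcal E\|_{L^2(-4d,4d)}\lesssim\epsilon_k.\tag{5.3}$$

**Step 1: a lower bound close to the layer.** Choose $y_a\in[d,2d]$ with $\mathcal E(y_a)\lesssim\|\mathcal E\|_{L^2(d,2d)}$. Let $\Theta_*$ be the supremum of $\Theta$ on $I\setminus F_\varepsilon$. Then $\Theta_*\le\Theta(y_b)$ and $\Theta_*\le(S_1+C\varepsilon)\sqrt k$.

The norm of $P(\cdot,0)$ on $I\setminus F_\varepsilon$ is $\gtrsim1$. So the contribution of $y_b$ to (5.2) can be dropped or absorbed, and $e^{-\Theta_*}\lesssim\mathcal E(y_a)+\|r\|$. As $\varepsilon$ is arbitrary and $\|r\|\ll\epsilon_k$, we get
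$$\|\mathcal E\|_{L^2(d,2d)}\gtrsim\epsilon_k.\tag{5.4}$$

Suppose now that the conclusion of the proposition fails. Along a subsequence we then have $|\phi_m(0)|\ll\kappa_m\epsilon_k$. The geometric mean of this bound and (5.3), with weights $1/6$ and $5/6$, gives
$$|\phi_m(0)|\ll\kappa_m^{-1/4}\epsilon_k.\tag{5.5}$$
We shall contradict (5.4).

**Step 2: the other side of the layer.** Let $\Sigma$ be the interval between the left wall and 0, and let $\mathcal E^\Sigma$ be the corresponding local size of $u$. By (4.5) and (5.5),
$$\|T^\Sigma u\|+\|\mathcal E-\mathcal E^\Sigma\|_{L^2(\Sigma)}\ll\epsilon_k.$$
On $\Sigma$ we use the weight $\theta=\theta^1_\varepsilon-\sqrt k\,\chi$. Here $0\le\chi\le1$ is a fixed smooth function, equal to 1 on the left of the middle third of $I'$ and to 0 on its right. This weight is $\varepsilon$-admissible.

Since $\|u\|_{L^2(I')}\ll1$, the right-hand side of (4.2) is $\ll1$, with a rate independent of $\varepsilon$. Taking $\varepsilon$ small in (4.1) and (4.4), we obtain
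$$\|\mathcal E\|_{L^2(-d,0)}\ll\epsilon_k.\tag{5.6}$$

**Step 3: an estimate across the layer.** By (5.6) and (5.3) there are points $y_-\in[-d,-d/2]$ and $y_+\in[3d,4d]$ such that
$$\mathcal E(y_-)\ll\epsilon_k,\qquad\mathcal E(y_+)\lesssim\epsilon_k.$$
In this step, norms are taken on $(y_-,y_+)$.

By (3.3), the vector $\Psi_m:=\big(\phi_m,\ (\xi_m-\omega\phi_m)/\kappa_m\big)$ is absolutely continuous and satisfies
$$\Psi_m'=\kappa_m\begin{pmatrix}0&1\\1&0\end{pmatrix}\Psi_m+\mathcal B_m\Psi_m+\begin{pmatrix}-\sigma\\(\omega\sigma-U')/\kappa_m\end{pmatrix}u,\qquad \mathcal B_m:=\begin{pmatrix}\omega&0\\-\omega^2/\kappa_m&-\omega\end{pmatrix}.$$
Here $\|\mathcal B_m\|_{L^1}\to0$ uniformly in $m$, and the source term is bounded by $Cd|u|$. Moreover $|p_m|\le Cd|\Psi_m|/\kappa_m$. For $|y|\ge d/2$ we have $|\omega|\le C\log k$, so that $|u|^2+\sum_m|\Psi_m|^2$ is comparable to $\mathcal E^2$ there.

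Fix $\delta>0$ and let $\tau:=\delta k\log k$, so that $\tau d=\delta\sqrt k$. A tilde denotes multiplication by $e^{-\tau y}$. The constant part of the system for $\tilde\Psi_m$ has eigenvalues $\pm\kappa_m-\tau$. We integrate each eigencomponent from $y_-$ if its eigenvalue is negative, and from $y_+$ otherwise. This gives
$$|\tilde\Psi_m|\le Cb_m+C\mathcal G_m\big(|\mathcal B_m||\tilde\Psi_m|+d|\tilde u|\big),$$
where $b_m:=|\tilde\Psi_m(y_-)|+|\tilde\Psi_m(y_+)|$ and $\mathcal G_m$ is the operator with kernel $e^{-|\kappa_m-\tau||y-y'|}$.

For $f\ge0$, the triangle inequality gives $\mathcal G_m(|\mathcal B_m|\mathcal G_mf)\le\|\mathcal B_m\|_{L^1}\mathcal G_mf$. Iteration therefore removes the term in $\mathcal B_m$, and
$$\|\tilde\Psi_m\|\le Cb_m+Cd\,\min\big(d,|\kappa_m-\tau|^{-1}\big)\|\tilde u\|.\tag{5.7}$$
Splitting the sum at $\kappa_m=\tau/2$ and $\kappa_m=2\tau$, we find
$$\sum_m\kappa_m^{-1}\min\big(d,|\kappa_m-\tau|^{-1}\big)\le\frac{C\log k}{\tau}=\frac{C}{\delta k}.$$

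Let $b_*^2:=\sum_mb_m^2$. Since $u=r+\lambda\sum_mw_mp_m$, we obtain
$$\|\tilde u\|\le\|\tilde r\|+Ck^2b_*+\frac{Ck^2d^2}{\delta k}\,\|\tilde u\|.$$
The last coefficient equals $C/(\delta\log^2k)$, so that term can be absorbed. Returning to (5.7), we get $\|\tilde u\|^2+\sum_m\|\tilde\Psi_m\|^2\lesssim b_*^2+\|\tilde r\|^2$. Therefore
$$\|\mathcal E\|_{L^2(d,2d)}\lesssim e^{3\delta\sqrt k}\big(\mathcal E(y_-)+\|r\|\big)+e^{-\delta\sqrt k}\mathcal E(y_+).$$
For $\delta$ small enough the right-hand side is $\ll\epsilon_k$, which contradicts (5.4). $\square$

## 6. Study of the trapped waves

Let $I=I(c)$ be a cell on which $U>c$, depending continuously on $c\in J$. We denote by $\mu_n^I(c,k)$ the eigenvalues of $N^I$ in non-increasing order. We denote by $\mu_n^-(c,k)$ those of the direct sum of the $N^\Sigma$ over all cells on which $U<c$.

**Lemma 6.1.** *For large $k$ these eigenvalues are positive and continuous in $(c,k)$, and they have the following properties.*

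*(a) If $c'<c$, then $\mu_n^I(c',k)\ge\big(1+(c-c')/C\big)\mu_n^I(c,k)$ and $\mu_n^-(c',k)\le\mu_n^-(c,k)$.*

*(b) If $k\le k'\le k+1$, then both families satisfy $\mu_n(c,k')\ge\big(1+(k'-k)/(Ck^3)\big)\mu_n(c,k)$.*

*(c) For each $\mu>0$, some $\mu_n^I(c,k)$ lies within $C_\mu/k$ of $\mu$.*

*Proof.* On a cell $\Sigma$, and for real $f$, we claim that
$$(G_\kappa^\Sigma f,f)=\max_q\Big\{2\int fq-\int\sigma^{-2}(q'^2+\kappa^2q^2)\Big\},\tag{6.1}$$
where $q$ ranges over the real functions for which the last integral is finite.

Indeed $\phi/\sigma\in L^2$ by Hardy's inequality, so $p$ is such a function. The boundary term in the integration by parts of $(\mathcal L_\kappa p,q)$ is $\phi q/\sigma$. It vanishes at a wall. It also tends to zero along a sequence approaching a layer, because $\phi q/\sigma^2\in L^1$. Hence $p$ is the maximizer.

Positivity follows from (6.1), and so does continuity, after an affine change of variable between the cells.

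(a) The competitors $q$ vanish at the layers and can be extended by zero. When $c$ decreases, the cell $I$ grows and $|\sigma|$ increases on it by $c-c'$. The opposite happens on the cells where $U<c$. We conclude by the max–min principle.

(b) The operator $k^2G_{\kappa_m}^\Sigma$ is given by (6.1) with the form $\int\sigma^{-2}\big(k^{-2}q'^2+(\kappa_m/k)^2q^2\big)$. Passing from $k$ to $k'$ does not increase this form. If $m\ge1$, it multiplies it by at most $1-(k'-k)/(Ck^3)$. Finally $w_0G^\Sigma_{\kappa_0}\le w_1G^\Sigma_{\kappa_1}$, because $\kappa_1^2\le2\kappa_0^2$. So the terms $m\ge1$ make up at least half of $N^\Sigma$, and (b) follows.

(c) Let $l:=\lambda\sigma^2/\mu$ and $f:=\chi\exp(i\int l)$, where $\chi$ is a fixed nonzero smooth function supported inside all the $I(c)$. The function $q_m:=\sigma^2f/(\kappa_m^2+l^2)$ satisfies $\mathcal L_{\kappa_m}q_m-f=O(k^{-2})$, uniformly in $m$. By Lemma 3.1(a) and (3.5),
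$$N^If=\lambda\sum_mw_mq_m+O(1/k)=\mu f+O(1/k)\quad\text{in }L^2.$$
Since $N^I$ is self-adjoint, this proves (c). $\square$

We now exclude resonances between the two families. Let $\mathcal K$ be the set of large $k$ for which there are $c\in J$ and integers $n,j$ such that
$$\mu_n^I(c,k)=1,\qquad|\mu_j^-(c,k)-1|\le e^{-k^{1/4}}.\tag{6.2}$$

**Lemma 6.2.** *The set $\mathcal K$ has finite measure.*

*Proof.* Consider the wavenumbers in an interval $[k_1,k_1+1]$. By the bound on singular values in Section 3.2, only indices $n,j\le Ck_1^4$ can occur.

Suppose that $(c,k)$ and $(c',k')$ satisfy (6.2) with the same indices, and that $k<k'$. Lemma 6.1 applied to $\mu_n^I$ gives $c'\ge c$. Hence
$$\mu_j^-(c',k')\ge\big(1+(k'-k)/(Ck^3)\big)\mu_j^-(c,k),$$
which forces $k'-k\le Ck_1^3e^{-k_1^{1/4}}$. So $|\mathcal K\cap[k_1,k_1+1]|\le Ck_1^{11}e^{-k_1^{1/4}}$, which is summable. $\square$

## 7. Construction of the unstable modes

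We now prove Theorem 2. Let $J$ be a compact subinterval of the good interval, containing $J_0$ in its interior.

### 7.1. The dominant layer

Among the layers where $U''\ne0$, let $y_1$ be one where $|U'|$ is largest. Equation (1.2) is invariant under $(U,c,P)\mapsto(-U,-\bar c,\bar P)$, so we may assume that $U''(y_1)>0$. We have
$$\frac{d}{dc}\,U'(y_j(c))^2=2U''(y_j(c)).$$
On a good interval, two layers with the same $|U'|$ therefore have the same $U''$. It follows that
$$|U'(y_j)|<|U'(y_1)|\qquad\text{whenever }U''(y_j)<0.\tag{7.1}$$
Let $I$ be the cell adjacent to $y_1$ on which $U>c$, and let $\mathcal K$ be the corresponding set of Section 6.

By Lemma 6.1(a) and (c), for large $k$ and every $c_\sharp\in J_0$ there is $c_0$ with $|c_0-c_\sharp|\le C/k$ such that $T^I(c_0)$ has a unit null vector $\psi$.

Take any sequence $k\to\infty$ outside $\mathcal K$, and any convergent sequence $c_\sharp\in J_0$. Then $S(c_\sharp)\to S_1$, and we set
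$$\gamma:=e^{-2S_1\sqrt k}.$$
Arguing by contradiction, it is enough to find, along a subsequence, an unstable speed with $|c-c_0|\ll1$ and $\gamma\lesssim\operatorname{Im}c\lesssim\gamma$.

### 7.2. Reduction to a matrix

Let $0=e_1\le e_2\le\cdots$ be the min–max values of $|T^\flat(c_0)|$. If $e_n\ll1$ along a subsequence, then $n$ is at most twice the number of cells, by Lemma 4.2 and Proposition 5.1. We take the largest such $n$ and pass to the corresponding subsequence. Then
$$e_n\ll1,\qquad e_{n+1}\gtrsim1.$$

Let $X$ be the span of the first $n$ eigenvectors, which we choose real, and let $\Pi$ be the orthogonal projection on $X$. The space $X$ contains $\psi$. Since $k\notin\mathcal K$, its elements are supported in $\{U\ge c_0\}$. Applying (4.2) to each eigenvector, we get
$$\|e^{\theta_\varepsilon}x\|\lesssim\|x\|\qquad\text{for }x\in X.\tag{7.2}$$

By Lemma 4.2 we may choose $\varrho$ such that
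$$\gamma+\|T(c_0)\Pi\|+\|\Pi T(c_0)\|\ll\varrho\ll1.$$
We let $c$ vary in the half-disc $\Delta:=\{|c-c_0|\le\varrho,\ \operatorname{Im}c\ge0\}$. By Lemma 3.1(c), $\|T(c)-T(c_0)\|\ll1$ on $\Delta$.

We claim that $\Pi^\perp T(c)\Pi^\perp$ has an inverse $R(c)$ on $X^\perp$, with $\|R(c)\|\lesssim1$. It suffices to consider $c=c_0$. The operator has index zero, so if the claim failed there would be, along a subsequence, unit vectors $v\perp X$ with $\|Tv\|\ll1$. Lemma 4.2 would then give $\|T^\flat v\|\ll1$, contrary to $e_{n+1}\gtrsim1$.

For $x\in X$ we define
$$u(c,x):=x-R(c)\Pi^\perp T(c)x,\qquad E(c)x:=T(c)u(c,x)\in X.$$
Then $\|u(c,x)-x\|\ll\|x\|$. If $E(c)$ is singular, then $T(c)$ has a nontrivial kernel.

**Lemma 7.1.** *There is a Hermitian operator $D$ on $X$, with $1/C\le D\le k^C$, such that on $\Delta$*
$$\|E(c)-E(c')-(c-c')D\|\ll|c-c'|+e^{-k}.$$

*Proof.* We have $E=\Pi T\Pi-(\Pi T)R\,\Pi^\perp(T\Pi)$, and both factors in brackets are $\ll1$. By Lemma 3.1(c), the increment of the second term is $\ll|c-c'|+e^{-k}$. It remains to study $(T(c)x,\tilde x)$ for real unit vectors $x,\tilde x\in X$.

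Let $\chi$ be a cut-off function, defined at the speed $c_0$, which vanishes on $F_{3/4}\cup\{U<c_0\}$ and equals 1 on $\{U>c_0\}\setminus F_{1/2}$. We take its derivatives bounded by powers of $k$. Let $G^\flat_\kappa$ be the direct sum of the $G^\Sigma_\kappa(c_0)$ over the cells, and set
$$q_m:=\chi\,G^\flat_{\kappa_m}x,\qquad r_m(c):=x-\mathcal L_{\kappa_m}(c)q_m.$$
By Lemma 4.2, $\|r_m(c_0)\|\ll1$. By Lemma 3.1(a), $\|\partial_cr_m\|\le k^C$. Hence $\|r_m(c)\|\ll1$ on $\Delta$, uniformly in $m$.

We have $G_{\kappa_m}r_m=G_{\kappa_m}x-q_m$, and therefore
$$(G_{\kappa_m}x,\tilde x)=(q_m,\tilde x)+(x,\tilde q_m)-\int\frac{q_m'\tilde q_m'+\kappa_m^2q_m\tilde q_m}{(U-c)^2}+(G_{\kappa_m}r_m,\tilde r_m).$$
The first two terms do not depend on $c$. The increment of the last one is $\ll\kappa_m^{-2}(|c-c'|+e^{-k})$. In the third we apply Taylor's formula, using $U-c_0\ge1/(C\sqrt k)$ on the support of $\chi$. This gives the estimate, with
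$$(Dx,\tilde x):=2\lambda\sum_mw_m\int\frac{q_m'\tilde q_m'+\kappa_m^2q_m\tilde q_m}{(U-c_0)^3}.$$

Clearly $D\le k^C$. Since $0<U-c_0\le C$ on the support of $\chi$, we also have
$$C\,(Dx,x)\ge\lambda\sum_mw_m\big(x-r_m(c_0),q_m\big)=\big(\chi(1-T^\flat)x,x\big)+o(1)=1+o(1).\qquad\square$$

### 7.3. End of the proof of Theorem 2

We apply Lemma A.1 of the appendix to
$$M(c):=c-D^{-1/2}E(c)D^{-1/2},\qquad|x|_*:=\|D^{-1/2}x\|_{L^2(I(c_0))},\qquad x_0:=\frac{D^{1/2}\psi}{\|D^{1/2}\psi\|}.$$
Its hypothesis (H1) follows from Lemma 7.1 and the choice of $\varrho$.

Let $c\in\Delta$ be real, let $x\in X$ be a unit vector, and put $u:=u(c,D^{-1/2}x)$. Since $Tu\in X$ and $u-D^{-1/2}x\perp X$, Lemma 3.1(b) gives
$$\langle\operatorname{Im}M(c)x,x\rangle=-\operatorname{Im}\langle Tu,u\rangle=\pi\lambda\sum_j\frac{U''(y_j)}{|U'(y_j)|}\sum_m\frac{w_m}{\kappa_m^2}\,|\phi_m(y_j)|^2.\tag{7.3}$$

The weight $\theta_\varepsilon$ built at the speed $c_0$ is $\varepsilon/2$-admissible at the speed $c$, and it vanishes outside the corresponding set $F_{\varepsilon/2}$. By (7.2), $\|e^{\theta_\varepsilon}Tu\|\lesssim1$. Lemma 4.1 and (4.4) then give $|\phi_m(y_j)|\lesssim e^{-S_j\sqrt k}$.

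So every term of the sum over $j$ in (7.3) is $\lesssim\gamma$ in absolute value. By (7.1), the negative ones are $\ll\gamma$ in absolute value. This is (H2).

Suppose in addition that $\|(c-M(c))x\|\lesssim\gamma$ and $|x|_*\gtrsim1$. Then $\|Tu\|\lesssim\gamma\ll e^{-S_1\sqrt k}$. The function $D^{-1/2}x$ is confined and supported in $\{U\ge c_0\}$, and it differs from $u$ by an amount $\ll1$. Thus all the hypotheses of Proposition 5.2 hold, and the term $j=1$ in (7.3) is $\gtrsim\gamma$. This is (H3).

Lemma A.1 now provides $c\in\Delta$ with $\det E(c)=0$ and $\gamma\lesssim\operatorname{Im}c\lesssim\gamma$. By Proposition 3.2, Theorem 2 is proved. $\square$

## 8. The Couette flow

We turn to Theorem 3. After a change of frame and of coordinates, $U=\alpha y$ on $(-\ell,\ell)$, with $\alpha>0$. We may take $\omega=0$. Then $N(c)$ is defined for all complex $c$ and is a polynomial in $c$, and Proposition 3.2 holds in the whole upper half-plane.

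### 8.1. Even and odd waves

At $c=0$, the operator $N$ commutes with the reflection $\mathcal R:y\mapsto-y$. We regard its even and odd parts $N^e$ and $N^o$ as operators on $I=(0,\ell)$, and we denote their max–min values by $\mu_n^e(k)$ and $\mu_n^o(k)$.

In (3.3) the function $\phi$ has the parity of $f$. By (3.4), in both cases,
$$\kappa^2(G_\kappa f,f)=\int_I\sigma^2f^2-\max_\psi\Big\{2\int_If(\alpha\psi-\sigma\psi')-\|\psi\|_\kappa^2\Big\}.\tag{8.1}$$
Here $\psi\in H^1(I)$ vanishes at $\ell$, and in the odd case it also vanishes at 0. Hence $N^o=N^I$ and $N^e\le N^o$.

**Lemma 8.1.** *If $k$ is large and $\mu_n^o(k)=1$, then $\mu_n^e(k)<1$.*

*Proof.* Suppose that $\mu_n^e=\mu_n^o=1$ along a sequence $k\to\infty$, with $n=n(k)$. Take a real unit vector $f$ in the span of the first $n$ eigenvectors of $N^e$, orthogonal to the first $n-1$ eigenvectors of $N^o$. Then
$$1\le(N^ef,f)\le(N^of,f)\le1.$$
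It follows that $N^ef=N^of=f$, and that the even and odd maximizers in (8.1) coincide for each $\kappa_m$.

Let $u$ be the extension of $f$ by zero, which is the mean of its even and odd extensions. Then $T(0)u=0$ and $\phi_m(0)=0$ for all $m$. This contradicts Proposition 5.2. $\square$

By Lemma 6.1(c), the finite number of eigenvalues $\mu_n^o(k)>1$ tends to infinity with $k$. By continuity, there are arbitrarily large $k_*$ such that $\mu_n^o(k_*)=1$ for some $n$. By Lemmas 8.1 and 6.1(b), for all $k$ slightly larger than $k_*$ we have
$$\mu_n^e(k)<1<\mu_n^o(k).\tag{8.2}$$

### 8.2. End of the proof of Theorem 3

Fix $k$ satisfying (8.2). For $c=i\vartheta$ we have $\sigma(-y)=-\overline{\sigma(y)}$, and so $\mathcal RN\mathcal R=N^*$. The operators
$$\mathcal S(\vartheta,s):=\mathcal R\big(1-sN(i\vartheta)\big),\qquad0\le\vartheta\le2\alpha\ell,\quad0\le s\le1,$$
therefore form a norm-continuous family of self-adjoint Fredholm operators.

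We recall that the spectral flow of a path of such operators is the net number of eigenvalues crossing zero upwards. It is invariant under homotopies with fixed ends, and it vanishes on a path of invertible operators [16].

The operator $\mathcal S$ is invertible for $s=0$. It is also invertible for $\vartheta=2\alpha\ell$. Indeed a null vector would give a nonzero solution of (1.2) with $s\lambda$ in place of $\lambda$. This is impossible, as one sees by taking $Q=\bar P$, since $\operatorname{Re}\sigma^{-2}<0$.

Suppose that $\mathcal S(\vartheta,1)$ is invertible for all $0<\vartheta\le2\alpha\ell$. Consider the path from $(0,0)$ to $(0,1)$ and then to $(\vartheta_1,1)$, with $\vartheta_1>0$ small. It is homotopic to a path of invertible operators, so its spectral flow is zero.

On the other hand, the eigenvalues of $\mathcal S(0,s)$ which can vanish are $s\mu_j^o-1$ and $1-s\mu_j^e$. By (8.2), at least $n$ of the former become positive, while at most $n-1$ of the latter reach zero. For $\vartheta_1$ small, the spectral flow is thus at least 1.

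This contradiction shows that $T(i\vartheta)$ has a nontrivial kernel for some $\vartheta>0$. Theorem 3 follows from Proposition 3.2, and the proof of Theorem 1 is complete. $\square$

## Appendix A. A perturbation lemma

We use the notation of Section 4.1. For a matrix $M$ we write $\operatorname{Re}M=(M+M^*)/2$ and $\operatorname{Im}M=(M-M^*)/2i$. Let $\gamma=e^{-2S\sqrt k}$ with $S>0$ fixed, let $\gamma\ll\varrho\ll1$, and let $\Delta$ be the closed upper half-disc with real centre $c_0$ and radius $\varrho$.

**Lemma A.1.** *Let $M(c)$ be a matrix of fixed size $n$, continuous on $\Delta$ and holomorphic inside. Let $|\cdot|_*\le C\|\cdot\|$ be a seminorm, with $|x_0|_*\gtrsim1$ for some unit vector $x_0$. Assume the following.*

*(H1) $\|M(c_0)-c_0\|\ll\varrho$, and $\|M(c)-M(c')\|\ll|c-c'|+e^{-k}$ on $\Delta$.*

*(H2) For real $c$, one has $\|\operatorname{Im}M(c)\|\lesssim\gamma$ and $\operatorname{Im}M(c)\ge-\gamma'$, where $0\le\gamma'\ll\gamma$.*

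*(H3) If $c$ is real, $\|x\|=1$, $|x|_*\gtrsim1$ and $\|(c-M(c))x\|\lesssim\gamma$, then $\langle\operatorname{Im}M(c)x,x\rangle\gtrsim\gamma$.*

*Then for large $k$ there is $c\in\Delta$ with $\det(c-M(c))=0$ and $\gamma\lesssim\operatorname{Im}c\lesssim\gamma$.*

*Proof.* **Choice of a better centre.** Let $e^{-\delta\sqrt k}$ be the small factor in the second bound of (H1). Suppose that a real $c$ and a unit vector $x$ satisfy
$$|c-c_0|\ll\varrho,\qquad|x|_*\gtrsim1,\qquad\|(c-\operatorname{Re}M(c))x\|\lesssim\zeta,$$
where $\gamma\le\zeta\ll\varrho$. This holds for $(c_0,x_0)$ with a suitable $\zeta$.

Expand $x$ in an eigenbasis of $\operatorname{Re}M(c)$. The components whose eigenvalues are farther than $\zeta_1$ from $c$ have total norm at most $\|(c-\operatorname{Re}M(c))x\|/\zeta_1$. For a suitable $\zeta_1\lesssim\zeta$, they contribute at most half of $|x|_*$. Hence there is a unit eigenvector $x'$ with $|x'|_*\gtrsim1$, whose eigenvalue $c'$ satisfies $|c'-c|\lesssim\zeta$.

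By (H1), the pair $(c',x')$ has the same properties as $(c,x)$, with $\zeta$ replaced by $\max(\gamma,e^{-\delta\sqrt k}\zeta)$. After a fixed number of steps we reach a pair $(c_*,x)$ with $\zeta=\gamma$.

Put $M_*:=M(c_*)-c_*$ and $A:=\operatorname{Im}M_*+\gamma'\ge0$. By (H2) and (H3),
$$\|M_*x\|\lesssim\gamma,\qquad\|A\|\lesssim\gamma,\qquad\langle Ax,x\rangle\gtrsim\gamma.$$

**An eigenvalue of $M_*$.** In a suitable orthonormal basis, $M_*=\operatorname{diag}(z_j)+M_1$, with $M_1$ strictly upper triangular. The entries of $M_1$ are $2i$ times the corresponding entries of $\operatorname{Im}M_*$. So $\|M_1\|\lesssim\gamma$, and therefore $\|\operatorname{diag}(z_j)x\|\lesssim\gamma$.

We can thus choose $\gamma_1\lesssim\gamma$ such that the part $x''$ of $x$ carried by the indices with $|z_j|>\gamma_1$ satisfies $\|A^{1/2}x''\|\le\frac12\|A^{1/2}x\|$. The diagonal entries of $A$ are $\operatorname{Im}z_j+\gamma'$. Hence
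$$\tfrac12\|A^{1/2}x\|\le\sum_{|z_j|\le\gamma_1}(\operatorname{Im}z_j+\gamma')^{1/2}.$$
One of the eigenvalues, say $z_1$, therefore satisfies $|z_1|\lesssim\gamma$ and $\operatorname{Im}z_1\gtrsim\gamma$.

**Conclusion.** Choose a circle centred at $z_1$, with radius between $\frac14\operatorname{Im}z_1$ and $\frac12\operatorname{Im}z_1$, whose distance to every $z_j$ is at least $\operatorname{Im}z_1/(8n+8)$.

As in [9], we expand $(z-M_*)^{-1}$ in powers of $M_1$. The series stops after $n$ terms, so $\|(z-M_*)^{-1}\|\lesssim1/\gamma$ on the circle. On the same circle, $\|M(c_*+z)-M(c_*)\|\ll\gamma$ by (H1).

The determinants of $z-M_*$ and of $c_*+z-M(c_*+z)$ therefore have the same winding number along the circle. The first vanishes at $z_1$, so the second vanishes inside the circle. $\square$
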